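\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title{Selfdual Lagrangians for $c$-Monotone Vector Fields\\ by a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghoussoub and Moameni that a maximal
$c$-monotone vector field, for an arbitrary coupling $c$, is represented by a
selfdual Lagrangian and by a sub-antisymmetric Hamiltonian. The Lagrangian is
defined by one recursive formula, and its selfduality can be read off that
formula. The theorem was stated as an equivalence of three assertions. We prove
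three of the six implications in full generality, show by example that the other
three are false, and give a correct converse. The same formula yields the duality
theorem for symmetric mass transport, without the assumption that the measure is
non-atomic.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A monotone operator is in general not a gradient, but it does derive from a
potential if one doubles the number of variables. On a reflexive Banach space
$X$ there are two classical ways of doing this.
\begin{enumerate}
\item {\it Hamiltonians} (Krauss \cite{Kr}): a maximal monotone operator is the
partial subdifferential, along the diagonal, of an antisymmetric saddle function
on $X\times X$.
\item {\it Lagrangians} (Fitzpatrick \cite{F}, Svaiter \cite{S},
Burachik--Svaiter \cite{BS}, Ghoussoub \cite{G}): the maximal monotone graphs are
exactly the sets on which a selfdual convex function on $X\times X^*$ touches the
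duality pairing.
\end{enumerate}
Ghoussoub and Moameni \cite{GM} carried these representations over to an
arbitrary coupling $c:X\times Y\to\R$ of two nonempty sets. Our aim is to simplify
the proof of their theorem, and we start with the definitions.

For $u=(x,y)$ and $v=(z,w)$ in $X\times Y$, write $c(u)=c(x,y)$ and
\[
C(u,v)=c(x,w)+c(z,y),\qquad\hbox{so that}\qquad C(u,v)=C(v,u),\quad C(u,u)=2c(u).
\]
This is the coupling $C$ of \cite{GM}, with $Y\times X$ identified with
$X\times Y$. A map $T:X\to 2^Y$ is identified with its graph, and
$\Dom(T)=\{x;\,Tx\neq\emptyset\}$.
\begin{itemize}
\item $T$ is {\it $c$-monotone} if $C(u,v)\le c(u)+c(v)$ for all $u,v$ in its
graph. It is {\it maximal $c$-monotone} if moreover no larger graph has this
property.

\item A Lagrangian $L:X\times Y\to\R\cup\{+\infty\}$ is {\it $C$-selfdual} if
\[
L(u)=\sup_{v\in X\times Y}\{C(u,v)-L(v)\}\qquad\hbox{for all }u\in X\times Y.
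\]
Its vector field and its Hamiltonian are
\[
\bar\partial_cL(x)=\{y;\ L(x,y)=c(x,y)\},\qquad
H_L(x,z)=\sup_{y\in Y}\{c(z,y)-L(x,y)\}.
\]

\item A Hamiltonian $H:X\times X\to[-\infty,+\infty]$ is {\it sub-antisymmetric}
if $H(x,z)\le-H(z,x)$ for all $x,z$, and $H(x,x)=0$ whenever $H(x,x)$ is finite.
It is {\it $c$-convex in the second variable} if each $H(x,\cdot)$ has the form
$\sup_y\{c(\cdot,y)-g(y)\}$ for some $g:Y\to[-\infty,+\infty]$. If $H(x,z)$ is
finite we put
\[
\partial_2^cH(x,z)=\{y;\ H(x,z')\ge H(x,z)+c(z',y)-c(z,y)\hbox{ for all }z'\in X\},
\]
and otherwise $\partial_2^cH(x,z)=\emptyset$.
\end{itemize}
Here is the main result. Its proof is in Sections 2 and 3 and uses no outside
theorem other than the well-ordering principle.

\begin{theorem}\label{rep}
Let $c:X\times Y\to\R$ be any coupling, and consider the following assertions
about a map $T:X\to2^Y$.
\begin{enumerate}
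\item $T$ is maximal $c$-monotone.
\item $T=\bar\partial_cL$ on $\Dom(T)$ for some $C$-selfdual Lagrangian $L$.
\item $Tx=\partial_2^cH(x,x)$ for all $x\in\Dom(T)$, for some sub-antisymmetric
Hamiltonian $H$ that is $c$-convex in the second variable.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and under $(1)$ both representations hold
on all of $X$. Conversely, $(3)$ implies that $T$ is $c$-monotone, and $T$
satisfies $(1)$ if and only if it is maximal for inclusion among the maps
satisfying $(2)$, or among those satisfying $(3)$.
\end{theorem}

In \cite[Theorem 1.1]{GM} the three assertions are said to be equivalent.
{\it That statement cannot be proved, because the remaining implications are
false.} Example \ref{sphere} satisfies (2) and (3) but not (1), and Example
\ref{sign} satisfies (3) but not (2). In both examples $\Dom(T)=X$, so the failure
does not come from the restriction to the domain.

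The substance of the theorem is the existence of $L$. The proof in \cite{GM}
introduces the Fitzpatrick function of $T$ and its conjugate, applies Zorn's lemma
to an ordered family of functions built from these two, and averages a minimal
element with its conjugate. The closest earlier result, which has the simplest
general proof we know of, is due to Marques Alves and Svaiter
\cite[Theorem 1.1]{MS} and extends \cite{S}: for a symmetric coupling, a function
lying above its conjugate lies above a self-conjugate function. They show that the
functions lying above their conjugates are inductively ordered, take a minimal
one, and prove by contradiction that it is self-conjugate, by lowering it at one
point. Other constructions need more hypotheses. The explicit formula of
Bauschke and Wang \cite{BW} is for reflexive spaces. Dress's iterated averaging
(\cite{D}, see \cite[Proposition 3.1]{La}) avoids the axiom of choice, but it has
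to start from a finite-valued function.

We define the Lagrangian directly. Well-order $X\times Y$, with the graph of $T$
first, and set
\[
L(u)=\max\Big\{c(u),\ \sup_{v<u}\,[\,C(u,v)-L(v)\,]\Big\}.
\]
Each value is assigned once and is never revised. There is no ordered family of
functions, no chain condition to verify, no minimal element to analyse and no limit
to take. The resulting extension statement, Lemma \ref{ext}, also follows from
\cite{MS}, whose one-point correction involves a maximum of the same kind, so it is
only the proof that we put forward as new. Extending a function point by point
along a well-ordering is of course an old device, familiar from the Hahn--Banach
theorem and from Aronszajn--Panitchpakdi \cite{AP}.

The last two sections, which are not needed for Theorem \ref{rep}, deduce the two
results that accompany it in \cite{GM}. Section 4 concerns single-valuedness.

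\begin{theorem}\label{single}
Let $X$ be a second countable $C^1$ manifold, let $c(\cdot,y)$ be differentiable
for each $y\in Y$, and let $L$ be $C$-selfdual. For almost every
$x\in\Dom(\bar\partial_cL)$ the following hold.
\begin{enumerate}
\item $D_1c(x,y)$ is the same for all $y$ in
$\bar\partial_cL(x)=\partial_2^cH_L(x,x)$. In particular this set is a single
point if $c$ is twisted, that is, if each $D_1c(x,\cdot)$ is injective.
\item If $H_L(x,\cdot)$ is Lipschitz near $x$, then it is differentiable at $x$,
and $D_2H_L(x,x)=D_1c(x,y)$ for $y\in\bar\partial_cL(x)$.
\end{enumerate}
\end{theorem}

We shall see that every $c$-monotone map is contained in some $\bar\partial_cL$.
Hence Theorem \ref{single} contains \cite[Theorem 1.2]{GM}, without the
measurability and integrability assumptions made there.

Section 5 concerns symmetric mass transport \cite[Theorems 1.5 and 5.1]{GM}. Given
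a Borel probability $\mu$ on $X$ and a map $T:X\to Y$, let $\Gamma_{sym}(\mu,\mu)$
be the set of Borel probabilities on $X\times X$ that have marginals $\mu$ and are
invariant under $(x,z)\mapsto(z,x)$. Let $\mathcal L$ be the set of $C$-selfdual
$L$ for which $x\mapsto L(x,Tx)$ is measurable for the completion of $\mu$, as is
needed for the integral below to make sense.

\begin{theorem}\label{mk}
Let $X$ be a Polish space, $\mu$ a Borel probability on $X$, and $T:X\to Y$ a map
such that $(x,z)\mapsto c(x,Tz)$ is bounded and upper semi-continuous. Then
\begin{equation}\label{dual}
\max_{\pi\in\Gamma_{sym}(\mu,\mu)}\int_{X\times X}c(x,Tz)\,d\pi
=\min_{L\in\mathcal L}\int_XL(x,Tx)\,d\mu ,
\end{equation}
both extrema being attained. Let $\pi_0$ be any maximizer and $L$ any minimizer.
\begin{enumerate}
\item For $\pi_0$-almost every $(x,z)$,
\begin{equation}\label{opt}
Tx\in\partial_2^cH_L(x,z)\qquad\hbox{and}\qquad H_L(x,z)=-H_L(z,x).
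\end{equation}
\item If $\pi_0$ is carried by the graph of a measurable map $S$, then $S$
preserves $\mu$, and for $\mu$-almost every $x$ we have $S^2x=x$ and
\eqref{opt} with $z=Sx$.
\item If $T$ is $c$-monotone, then the plan carried by $S=I$ is a maximizer, and
$Tx\in\bar\partial_cL(x)=\partial_2^cH_L(x,x)$ for $\mu$-almost every $x$.
\end{enumerate}
\end{theorem}

Theorem 1.5 of \cite{GM} ends with the claim that in case (3) the set
$\partial_2^cH_L(x,x)$ reduces to $Tx$ and $D_2H_L(x,x)=D_1c(x,Tx)$. This claim is
omitted from \cite[Theorem 5.1]{GM}, and it needs further hypotheses: its first
half fails for $c\equiv0$, and its second half has no meaning on a general Polish
space. It follows from Theorem \ref{single} when $X$ is a manifold, $\mu$ is
absolutely continuous, $c$ is twisted and $H_L$ is locally Lipschitz, hypotheses
that also appear in \cite[Corollary 1.3]{GM}.

\section{Extending selfduality from a subset}

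The following lemma is the only existence argument needed for Theorem \ref{rep}.

\begin{lemma}\label{ext}
Let $A\subset X\times Y$, and let $\ell:A\to\R$ be selfdual on $A$, in the sense
that
\[
\ell(u)=\sup_{v\in A}\{C(u,v)-\ell(v)\}\qquad\hbox{for all }u\in A.
\]
Then $\ell$ extends to a $C$-selfdual Lagrangian on $X\times Y$.
\end{lemma}

\begin{proof}
Well-order $X\times Y$ so that the points of $A$ come first. Put $L=\ell$ on $A$,
and for $u\notin A$ define $L(u)\in\R\cup\{+\infty\}$ recursively by
\begin{equation}\label{rec}
L(u)=\max\Big\{c(u),\ \sup_{v<u}\,[\,C(u,v)-L(v)\,]\Big\},
\qquad \sup\emptyset=-\infty .
\end{equation}

First, $L(u)+L(v)\ge C(u,v)$ for all $u,v$. By symmetry we may assume $v\le u$. If
$u\in A$, then $v\in A$ and the hypothesis applies. If $u\notin A$, use the first
entry of \eqref{rec} when $v=u$, and the second when $v<u$.

Second, $L(u)\le\sup_v\{C(u,v)-L(v)\}$ for all $u$. On $A$ this follows from the
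hypothesis. Off $A$, either $L(u)$ is the supremum over $v<u$, or
$L(u)=c(u)=C(u,u)-L(u)$, which is the term $v=u$.

Together the two inequalities say that $L$ is $C$-selfdual.
\end{proof}

\section{The representation of $c$-monotone vector fields}

We now prove Theorem \ref{rep}, and then show that its implications cannot be
reversed. Let $L$ be $C$-selfdual. By definition
\begin{equation}\label{young}
L(u)+L(v)\ge C(u,v)\qquad\hbox{for all }u,v .
\end{equation}
Hence $L\ge c$, and $\bar\partial_cL$ is $c$-monotone. Write \eqref{young} as
$c(z,y)-L(x,y)\le L(z,w)-c(x,w)$. Taking the supremum over $y$ and the infimum over
$w$, we get for all $x,z\in X$ and $y,w\in Y$
\begin{equation}\label{chain}
c(z,y)-L(x,y)\ \le\ H_L(x,z)\ \le\ -H_L(z,x)\ \le\ L(z,w)-c(x,w).
\end{equation}

\begin{lemma}\label{ham}
Let $L$ be $C$-selfdual.
\begin{enumerate}
\item If equality holds in \eqref{young} for $u=(x,y)$ and $v=(z,w)$, then
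$H_L(x,z)=-H_L(z,x)\in\R$ and $y\in\partial_2^cH_L(x,z)$.
\item If $\bar\partial_cL(x)\ne\emptyset$, then $H_L(x,x)=0$ and
$\partial_2^cH_L(x,x)=\bar\partial_cL(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two ends of \eqref{chain} are finite and equal, so all four terms agree.
For every $z'$ we then have
$H_L(x,z')\ge c(z',y)-L(x,y)=H_L(x,z)+c(z',y)-c(z,y)$.

(2) Part (1) with $u=v$ gives $H_L(x,x)=0$ and
$\bar\partial_cL(x)\subset\partial_2^cH_L(x,x)$. If $y\in\partial_2^cH_L(x,x)$,
then $c(z,y)-c(x,y)\le H_L(x,z)\le L(z,w)-c(x,w)$ for all $z,w$. This says that
$C((x,y),v)-L(v)\le c(x,y)$ for all $v$, so $L(x,y)\le c(x,y)$ by selfduality.
Thus $y\in\bar\partial_cL(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
$(1)\Rightarrow(2)$. Let $T$ be any $c$-monotone map, with graph $A$. For
$u,v\in A$ we have $C(u,v)-c(v)\le c(u)$, with equality when $v=u$. So $c$ is
selfdual on $A$, and Lemma \ref{ext} gives a $C$-selfdual $L$ with
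\begin{equation}\label{incl}
T\subset\bar\partial_cL .
\end{equation}
Since $\bar\partial_cL$ is $c$-monotone, equality holds when $T$ is maximal.

$(2)\Rightarrow(3)$. Put $H(x,\cdot)=H_L(x,\cdot)$ for $x\in\Dom(T)$, and
$H(x,\cdot)\equiv-\infty$ otherwise. Then $H$ is $c$-convex in the second variable.
By \eqref{chain} and Lemma \ref{ham}(2), it is sub-antisymmetric and
$\partial_2^cH(x,x)=Tx$ for every $x\in X$.

If (3) holds, then for $y\in Tx$ and $w\in Tz$,
\[
c(z,y)-c(x,y)\le H(x,z)\le-H(z,x)\le c(z,w)-c(x,w),
\]
so $T$ is $c$-monotone. Thus the maps satisfying (2) or (3) are $c$-monotone, while
by \eqref{incl} each $c$-monotone map is contained in a map satisfying both. The
three classes therefore have the same maximal elements.
\end{proof}

\begin{example}[(2) and (3) do not imply (1)]\label{sphere}
Let $X=Y$ be the unit sphere of $\R^n$, $n\ge1$, and let $c(x,y)=\langle x,y\rangle$.
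The constant $L\equiv1$ is $C$-selfdual, because
$\sup_{z,w}\{\langle x,w\rangle+\langle z,y\rangle-1\}=1$. The field
$\bar\partial_cL$ is the identity map, which therefore satisfies (2) and (3). It is
not maximal: any point $(e,-e)$ can be added to its graph, since for all $z$
\[
C\big((e,-e),(z,z)\big)=0=c(e,-e)+c(z,z).
\]
For $n=1$, the sets $X$ and $Y$ have just two points. The example also contradicts
\cite[Theorem 3.1(1)]{GM}, whose proof takes for granted that the pairs
$((x,y),(y,x))$ in the graph of $\partial_CL$ form a maximal set.
\end{example}

\begin{example}[(3) does not imply (2)]\label{sign}
Let $X=Y=\R$, $c(x,y)=xy$ and $Tx=\{\sgn x\}$, where $\sgn0=0$. Then (3) holds with
$H(x,z)=(z-x)\sgn x$. Suppose that (2) holds with some $L$. As a supremum of affine
functions, $L$ is lower semi-continuous, and $L(x,1)=x$ for $x>0$. Hence
$L(0,1)\le0=c(0,1)$, which gives $1\in T0$, a contradiction.
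\end{example}

\begin{remark}
Infinite values of $H$ cannot be avoided in Theorem \ref{rep}, even for
$c(x,y)=xy$ on $\R\times\R$. For the maximal monotone graph $\{0\}\times\R$ and
$z\neq0$, assertion (3) forces $H(0,z)=+\infty$. Then $H(z,0)=-\infty$, and
$H(z,\cdot)\equiv-\infty$ by $c$-convexity.
\end{remark}

\section{Single-valuedness and differentiability on the diagonal}

In this section we derive Theorem \ref{single} from \eqref{chain}. The use of
density points for $c$-monotone sets goes back to Champion and De Pascale
\cite{CD}. Splitting the domain into countably many pieces, on which the field is
nearly constant, is in the spirit of Zaj\'{\i}\v{c}ek \cite{Z}.

\begin{proof}[Proof of Theorem \ref{single}]
Write $T=\bar\partial_cL$. It suffices to work in one chart, so all points below
lie in an open set $\Omega\subset\R^d$. For $p\in\mathbb Q^d$ and rational
$\varepsilon,\delta>0$, let $E=E(p,\varepsilon,\delta)$ be the set of $x$ for which
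some $y\in Tx$ satisfies
\[
|c(z,y)-c(x,y)-p\cdot(z-x)|\le\varepsilon|z-x|\qquad\hbox{whenever }|z-x|<\delta .
\]
If $x,z\in E$ and $|z-x|<\delta$, apply \eqref{chain} to the corresponding
$y\in Tx$ and $w\in Tz$. This gives
\begin{equation}\label{near}
|H_L(x,z)-p\cdot(z-x)|\le\varepsilon|z-x| .
\end{equation}
By Rademacher's theorem, the Lipschitz function $\dist(\cdot,E)$ is differentiable
almost everywhere. It is minimal on $E$, so outside a null set every $x\in E$
satisfies $\dist(z,E)=o(|z-x|)$ as $z\to x$. Discard these countably many null
sets.

Fix a remaining point $x$, elements $y,y'\in Tx$, and a rational $\varepsilon>0$.
Choose $p$ with $|p-D_1c(x,y)|<\varepsilon$, and then $\delta$ so small that
$x\in E$. For $z\to x$ pick $z'\in E$ with $|z'-z|=o(|z-x|)$. By \eqref{chain} and
\eqref{near},
\[
c(z',y')-c(x,y')\le H_L(x,z')\le p\cdot(z-x)+\varepsilon|z-x|+o(|z-x|).
\]
The left side is $D_1c(x,y')\cdot(z-x)+o(|z-x|)$, so
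$|D_1c(x,y')-p|\le\varepsilon$ and $|D_1c(x,y')-D_1c(x,y)|\le2\varepsilon$. If
$H_L(x,\cdot)$ is Lipschitz near $x$, then $H_L(x,z)=H_L(x,z')+o(|z-x|)$, and
\eqref{near} also gives
\[
|H_L(x,z)-D_1c(x,y)\cdot(z-x)|\le2\varepsilon|z-x|+o(|z-x|).
\]
As $\varepsilon$ is arbitrary, and in view of Lemma \ref{ham}(2), both assertions
follow.
\end{proof}

\section{Selfdual Lagrangians from symmetric mass transport}

The proof of \eqref{dual} in \cite{GM} passes to a transport problem on
$(X\times Y)\times(Y\times X)$ and approximates plans by maps. With Lemma
\ref{ext} we can stay on $X\times X$: a symmetric Kantorovich potential is already
selfdual on almost all of the graph of $T$. Symmetrizing plans and potentials is
standard in this subject (see for instance \cite{GMau}). As in \cite{GM}, we rely
on the classical Kantorovich theorem \cite[Theorem 5.10(iii)]{V}, in the following
form.

\begin{quote}\it
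Let $X$ be Polish, $\mu$ a Borel probability on $X$, and $k$ a bounded upper
semi-continuous function on $X\times X$. There are a probability $\pi$ with both
marginals $\mu$, and $\mu$-integrable Borel functions
$\varphi,\psi:X\to\R\cup\{+\infty\}$, such that $\varphi(x)+\psi(z)\ge k(x,z)$
everywhere and $\int k\,d\pi=\int(\varphi+\psi)\,d\mu$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{mk}]
Put $k(x,z)=c(x,Tz)+c(z,Tx)=C\big((x,Tx),(z,Tz)\big)$. For
$\pi\in\Gamma_{sym}(\mu,\mu)$ and $L\in\mathcal L$,
\begin{equation}\label{gap}
\int L(x,Tx)\,d\mu-\int c(x,Tz)\,d\pi
=\frac12\int\big[L(x,Tx)+L(z,Tz)-k(x,z)\big]\,d\pi ,
\end{equation}
and the last integrand is non-negative by \eqref{young}. To prove \eqref{dual} it
suffices to find one pair $(\pi,L)$ for which \eqref{gap} vanishes.

Apply Kantorovich's theorem to $k$. Since $k$ is symmetric, we may replace $\pi$ by
the average of $\pi$ and its reflection, and both potentials by
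$f=(\varphi+\psi)/2$. Then $\pi\in\Gamma_{sym}(\mu,\mu)$, and
$f(x)+f(z)\ge k(x,z)$ everywhere, with equality on a symmetric Borel set $G$ such
that $\pi(G)=1$. The projection $X_0$ of $G$ on $X$ has full $\mu$-measure, because
$G$ contains a $\sigma$-compact set of full $\pi$-measure. If $(x,z)\in G$, then
both $x$ and $z$ lie in $X_0$, and $f$ is finite there. Hence
\[
f(x)=\max_{z\in X_0}\{k(x,z)-f(z)\}\qquad\hbox{for all }x\in X_0 .
\]
In other words, $\ell(x,Tx)=f(x)$ is selfdual on $A=\{(x,Tx);\ x\in X_0\}$. Lemma
\ref{ext} extends $\ell$ to a $C$-selfdual $L$. Since $L(x,Tx)=f(x)$ on $X_0$, we
have $L\in\mathcal L$, and the integrand in \eqref{gap} vanishes on $G$. This
proves \eqref{dual}.

(1) For any optimal pair $(\pi_0,L)$, the integrand in \eqref{gap} vanishes
$\pi_0$-almost everywhere, and Lemma \ref{ham}(1) gives \eqref{opt}.

(2) Here $\pi_0=(I,S)_\#\mu$, and its second marginal is $S_\#\mu=\mu$. By symmetry
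$\pi_0$ is also carried by $\{x=Sz\}$, so $S^2x=x$ almost everywhere. The rest is
(1).

(3) If $T$ is $c$-monotone, then $k(x,z)\le c(x,Tx)+c(z,Tz)$. Therefore
$\int c(x,Tz)\,d\pi\le\int c(x,Tx)\,d\mu$ for all $\pi\in\Gamma_{sym}(\mu,\mu)$, and
$(I,I)_\#\mu$ is a maximizer. Since $L\ge c$, identity \eqref{dual} forces
$L(x,Tx)=c(x,Tx)$ almost everywhere, and Lemma \ref{ham}(2) applies.
\end{proof}

\end{document}
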